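\documentclass[12pt,oneside,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\pa}{\partial}
\newcommand{\EBE}{\operatorname{EBE}}
\newcommand{\Hol}{\operatorname{Hol}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title[The extended Bogomolny equations by the maximum principle]{The nilpotent extended Bogomolny equations on $\R^2\times\R^+$ by the maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

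\begin{abstract}
We give a short proof of Dimakis' classification of $SU(2)$ solutions to the extended Bogomolny equations on $\R^2\times\R^+$ with generalized Nahm pole boundary conditions and nilpotent Higgs field. Existence and uniqueness follow from one comparison principle, and no theory of singular elliptic operators is needed.
\end{abstract}

\maketitle

\section{Introduction}

Witten \cite{W} conjectured that the Jones polynomial of a knot counts solutions of the Kapustin--Witten equations \cite{KW} on $\R^3\times\R^+$, with the knot entering through a singular boundary condition. Gaiotto and Witten \cite{GW} proposed to approach this count by stretching the knot until it looks like a family of parallel lines. What remains are the extended Bogomolny equations on $\R^2\times\R^+$. Their solutions have a Nahm pole along the boundary plane, modified at the finitely many charged points where the lines cross it.

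When the Higgs field is nilpotent, it was predicted in \cite{GW} that the solutions are parametrized by polynomials. He and Mazzeo \cite{MH1} treated the case in which the system reduces to a scalar equation, and Taubes \cite{T} constructed further solutions with one charged point. The general classification is the main theorem of Dimakis \cite{D}. The purpose of this paper is to give a simpler proof of it.

The theorem compares the following two sets. Let $N\ge0$ and $K-N\in\{0,2,4,\dots\}$.

\begin{definition}
$\EBE(N,K)$ is the set of gauge equivalence classes of solutions on $\R^2\times\R^+$ which satisfy the generalized Nahm pole condition with charges adding up to $K$, and which approach the model solution of charge $N$ at infinity. These conditions are spelled out in Definition \ref{bc}.
\end{definition}

\begin{definition}
$\Hol(N,K)$ is the set of triples of polynomials $(P,Q,R)$ such that $P$ is monic of degree $N$, $R$ is monic of degree $(K-N)/2$, and $Q$ is prime to $R$ and of smaller degree (so $Q=0$ if $R=1$). A triple stands for the trivial rank two holomorphic bundle on $\C=\R^2$, with the Higgs field $\varphi$ and the line sub-bundle $\mathcal L$ spanned by $s$, where
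\begin{equation}\label{data}
\varphi=\begin{pmatrix}0&P\\0&0\end{pmatrix},\qquad s=\begin{pmatrix}Q\\R\end{pmatrix}.
\end{equation}
\end{definition}

These are the holomorphic data of \cite{D}. Making $P$ and $R$ monic only selects one triple from each isomorphism class.

\begin{theorem}[Dimakis]\label{main}
Taking the holomorphic data of a solution defines a bijection $\EBE(N,K)\to\Hol(N,K)$. The charge of the solution at a point of the boundary is the order of vanishing of $PR^2$ there.
\end{theorem}

The proof in \cite{D} follows \cite{MH2}, and was in turn adapted by Sun \cite{Sun} to a different condition at infinity. It builds an approximate solution from the existence theorem of \cite{MH1} and corrects it to infinite order. It then runs a continuity argument in weighted spaces, using the edge calculus \cite{M}, the indicial roots and regularity theory of \cite{MW}, and the boundary estimates of \cite{MH2}. Uniqueness comes from a Donaldson functional.

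We use none of these. We write down an explicit approximate solution whose error is $\mathcal O(y^{-2}\beta)$, where
\[
\beta=\frac{y}{1+|z|^2+y^2},\qquad (z,y)\in\C\times\R^+ .
\]
The sets $\{\beta\ge1/j\}$ are round balls on which the equation has no singularity, and we solve the Dirichlet problem on each. The single barrier $\beta^\epsilon$ then controls the limit at the ordinary boundary points, at the charged points and at infinity. The same comparison principle solves the Dirichlet problem and gives uniqueness. From outside we need only textbook facts: linear elliptic theory on a ball \cite{GT}, the implicit function theorem, and function theory on $\C$ \cite{F}. We do not pursue the sharper decay rates in \cite{D}, which are not part of Theorem \ref{main}.

Several ideas are borrowed. The Hermitian formulation and the bundle $\mathcal L$ come from \cite{GW}. Our approximate solution is that of \cite[Section 3]{D}, with an explicit function replacing the solution from \cite{MH1}. The Dirichlet problem for Hermitian Yang--Mills metrics was solved by Donaldson \cite{Do} with the heat flow; we include a short proof of the version we need. Our comparison lemma is a variant of inequalities in \cite{Do,S}, and our gradient lemma goes back to Heinz \cite{H}. Exhaustion with a barrier is familiar for Hermitian--Einstein metrics \cite{B,NR} and for singular harmonic maps \cite{We}.

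The paper is organized as follows. Section \ref{setup} states the equations and boundary conditions, and constructs the map in Theorem \ref{main}. Section \ref{approx} contains the approximate solution and Section \ref{estimates} two a priori estimates. We prove that the map is onto in Section \ref{existence} and one-to-one in Section \ref{uniqueness}.

\section{Setting up the problem}\label{setup}

Let $X=\C\times(0,\infty)$, with coordinates $z=x_2+ix_3$ and $y$, and put $r=|z|$, $\rho=\sqrt{r^2+y^2}$. Adding the boundary $\C\cup\{\infty\}$ gives a compact space $\overline X$. The Laplacian is $\Delta=4\pa_z\pa_{\bar z}+\pa_y^2$. Matrices carry the operator norm, and
\[
\sigma=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad n=\begin{pmatrix}0&1\\0&0\end{pmatrix},\qquad \xi\wedge\eta=\xi_1\eta_2-\xi_2\eta_1 .
\]
Frames and Hermitian metrics on the trivial rank two bundle have determinant one, so $\wedge$ does not depend on the frame.

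\subsection{The extended Bogomolny equations}

The unknowns are an $SU(2)$ connection $A$ and $\mathfrak{su}(2)$-valued functions $\phi_1,\phi_2,\phi_3$, all smooth on $X$. We collect them into the triple of trace-free matrices
\[
a=(a_1,a_2,a_3)=(A_2+iA_3,\ \phi_2-i\phi_3,\ A_y-i\phi_1).
\]
Write $(\pa_1,\pa_2,\pa_3)=(2\pa_{\bar z},0,\pa_y)$ and $\D_i=\pa_i+a_i$, with formal adjoints $\D_i^*=-\bar\pa_i+a_i^*$. In the form given in \cite{GW}, the extended Bogomolny equations are
\begin{equation}\label{ebe}
[\D_i,\D_j]=0,\qquad \sum_i[\D_i,\D_i^*]=\sum_i\bigl(\pa_ia_i^*+\bar\pa_ia_i+[a_i,a_i^*]\bigr)=0 .
\end{equation}
The adjoint of $\D_i$ for an arbitrary metric $H$ is $H^{-1}\D_i^*H$. Hence the moment map
\begin{equation}\label{moment}
M(H)=\sum_i[\D_i,H^{-1}\D_i^*H]
\end{equation}
is an endomorphism which may be computed in any frame. We measure it with $H$.

Call a section \emph{parallel} if $\D_3$ annihilates it, and a frame \emph{holomorphic} if both $\D_1$ and $\D_3$ do. Every holomorphic vector bundle on $\C$ is trivial, and $H^1(\C,\mathcal O)=0$ \cite[\S\S26, 30]{F}. So a solution has a global holomorphic frame: choose one on $\{y=1\}$ and extend it to be parallel. In such a frame $\D_2$ is a matrix $\varphi(z)$ of entire functions, and
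\begin{equation}\label{holmoment}
M(H)=-4\pa_{\bar z}(H^{-1}\pa_zH)-\pa_y(H^{-1}\pa_yH)+[\varphi,H^{-1}\varphi^*H].
\end{equation}
Conversely, given $\varphi$ and $H$, a factorization $H=g^*g$ with $\det g=1$ determines a unitary frame, in which
\begin{equation}\label{unitary}
a_i=-(\pa_ig)g^{-1}\quad(i=1,3),\qquad a_2=g\varphi g^{-1}.
\end{equation}
This triple solves \eqref{ebe} exactly when $M(H)=0$. Changing $g$ changes it by an $SU(2)$ gauge transformation.

\subsection{Boundary and asymptotic conditions}

Witten's model solution of charge $k\ge0$ \cite{W} has $\varphi=z^kn$ and $H=\diag(e^{-u_k},e^{u_k})$, where
\begin{equation}\label{uk}
e^{u_k}=\frac{(\rho+y)^{k+1}-(\rho-y)^{k+1}}{2(k+1)}=y\rho^kS_k(y^2/\rho^2).
\end{equation}
Here $S_k$ is a polynomial with positive coefficients and $S_k(0)=1$. The equation $M(H)=0$ reads $\Delta u_k+r^{2k}e^{-2u_k}=0$. It holds because $e^{u_k}=r^{k+1}\sinh((k+1)\tau)/(k+1)$, where $\tau=\log((\rho+y)/r)$ is harmonic and $|\nabla\tau|=1/r$. The unitary triple is
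\[
a^{(k)}=\bigl(\tfrac12(\pa_1u_k)\sigma,\ z^ke^{-u_k}n,\ \tfrac12(\pa_yu_k)\sigma\bigr).
\]
By \eqref{uk}, $ya^{(k)}$ is homogeneous of degree zero and smooth up to $y=0$ away from the origin, and
\begin{equation}\label{modelfacts}
y|a^{(k)}|+y^2|\nabla a^{(k)}|\le C,\qquad \pa_yu_k\ge 1/y,\qquad yr^ke^{-u_k}\ge c>0\ \text{ on }\{y\le r\}.
\end{equation}
In local statements at a point $p\in\C$ we translate $z$ so that $p=0$.

\begin{definition}\label{bc}
A solution has \emph{charge $k$ at $p\in\C$} if, in some unitary frame near $p$,
\[
y|a-a^{(k)}|=\mathcal O(y^\epsilon)\quad\text{for some }\epsilon>0 .
\]
It has \emph{charge $N$ at infinity} if, in some unitary frame defined for large $\rho$,
\[
y|a-a^{(N)}|\to0\quad\text{as }\rho\to\infty .
\]
We call these frames \emph{adapted}. A solution belongs to $\EBE(N,K)$ if it has a charge $k_p$ at every $p\in\C$, with $\sum_{p\in\C} k_p=K$, and has charge $k_\infty=N$ at infinity.
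\end{definition}

\begin{remark}
The first condition is that of \cite{MH1,D}, where the error $a-a^{(k)}$ is written in terms of $\rho$ and the angle to the boundary plane. No rate at infinity is specified in the definition of $\EBE(N,K)$ in \cite{D}. We assume none, and the solutions we construct satisfy $y|a-a^{(k_p)}|=\mathcal O(\beta^\epsilon)$ for every $\epsilon<1$ near every $p\in\C\cup\{\infty\}$. The theorem therefore also holds with any condition lying between these two.
\end{remark}

Let $\Gamma_p$ be the region $\{y\le r\}$ if $p=\infty$ or $k_p>0$, and let $\Gamma_p=X$ otherwise. By \eqref{modelfacts} and $u_0=\log y$, in an adapted frame at $p$ we have
\begin{equation}\label{higgs}
a_2=z^{k}e^{-u_{k}}\bigl(n+o(1)\bigr)\quad\text{as }(z,y)\to p\text{ in }\Gamma_p,\qquad k=k_p .
\end{equation}

\subsection{The holomorphic line sub-bundle}

We now attach holomorphic data to a solution in $\EBE(N,K)$. This rests on an invariant cone argument for parallel transport.

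\begin{lemma}\label{cone}
Let $\xi\ne0$ be parallel along a vertical interval. Suppose that in a unitary frame $y|a-a^{(k)}|\le\delta(y)\le\frac14$ there, with $\delta$ nondecreasing. Then $q(\xi)=|\xi_2|^2-|\xi_1|^2$ satisfies
\begin{equation}\label{monotone}
y\,\pa_yq(\xi)\ge(1-2\delta)|\xi|^2 .
\end{equation}
If the interval reaches down to $y=0$ and $q(\xi)\ge0$ on it, then $|\xi_1|\le2\delta|\xi_2|$.
\end{lemma}

\begin{proof}
With $'=\pa_y$ we have $\xi'=-\frac12u_k'\sigma\xi-b\xi$, where $|b|\le\delta/y$. So $q'=u_k'|\xi|^2+2\operatorname{Re}\langle\sigma\xi,b\xi\rangle$, which gives \eqref{monotone}. If $q\ge0$, then $m=\xi_1/\xi_2$ satisfies $|m|\le1$ and
\[
|m'+u_k'm|=\frac{|b\xi\wedge\xi|}{|\xi_2|^2}\le\frac{2\delta}{y}\le2\delta u_k' .
\]
Multiply by $e^{u_k}$, which vanishes at $y=0$, and integrate.
\end{proof}

\begin{lemma}\label{line}
The parallel sections over $\{z\}\times\R^+$ which tend to zero as $y\to0$ form a line $\mathcal L_z$, which depends holomorphically on $z$. In an adapted frame at $p\in\C$, its nonzero elements $s$ satisfy $s_1/s_2\to0$ as $(z,y)\to p$. In an adapted frame at infinity, $s_1/s_2\to0$ as $r\to\infty$, uniformly in $y$.
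\end{lemma}

\begin{proof}
Work in an adapted frame at $p\in\C$, on a cylinder $\{r\le r_0,\ 0<y\le y_0\}$ so small that Lemma \ref{cone} applies with $\delta=Cy^\epsilon$. As $\delta/y$ is integrable and $|\xi|^2\ge q$, \eqref{monotone} gives
\begin{equation}\label{growth}
q(\xi)(y_0)\ge c\,\eta^{-1}q(\xi)(\eta)\qquad\text{whenever }0<\eta\le y_0\text{ and }q(\xi)(\eta)\ge0 .
\end{equation}
Let $f(z,y)\in\C^2$ be the second vector of the adapted frame, written in a holomorphic frame. The parallel section with constant coefficients $f(z,\eta)$ has $q=1$ at height $\eta$. Thus it has $q>0$ above that height, and \eqref{growth} gives $|f(z,\eta)|^2\ge c/\eta$ in the norm of $\C^2$. For $i=1,3$, computing $\D_if\wedge f$ in both frames gives $\pa_if\wedge f=(a_i)_{12}=\mathcal O(y^{\epsilon-1})$. Hence
\[
\frac{|\pa_yf\wedge f|+|\pa_{\bar z}f\wedge f|}{|f|^2}=\mathcal O(y^\epsilon).
\]
The bound on the first term shows that the maps $[f(\cdot,y)]$ to $\mathbb{CP}^1$ converge uniformly as $y\to0$. The bound on the second shows that in an affine chart their $\bar z$-derivatives tend to zero, so the limit $\mathcal L$ is holomorphic.

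By passing to the limit, each $s\in\mathcal L_z$ has $q(s)\ge0$ on $(0,y_0]$. Lemma \ref{cone} gives $|s_1|\le2\delta|s_2|$, and then $|s|^2\le2q(s)=\mathcal O(y)$ by \eqref{growth}. No parallel section $\xi\notin\mathcal L_z$ tends to zero, since $\xi\wedge s$ is a nonzero constant when $s\neq 0$.

Finally, for large $r$ the adapted frame at infinity covers the whole vertical line, and Lemma \ref{cone} applies with a constant $\delta$ which tends to zero as $r\to\infty$. Since $q(s)$ increases from the value $0$ at $y=0$, we again get $|s_1|\le2\delta|s_2|$.
\end{proof}

\begin{proposition}\label{extract}
For each solution in $\EBE(N,K)$ there is exactly one $(P,Q,R)\in\Hol(N,K)$ such that $\varphi$ and $\mathcal L$ are given by \eqref{data} in some holomorphic frame. Moreover $PR^2$ vanishes to order $k_p$ at each $p\in\C$.
\end{proposition}

\begin{proof}
Since $\det\varphi(z)=\det a_2(z,y)\to0$ as $y\to\infty$, the Higgs field is automatically nilpotent (compare \cite[Section 2a]{T}). It is not identically zero, by \eqref{higgs}. Its kernel extends across its zeros to a holomorphic line sub-bundle, which is trivial and has a complement. Choose a holomorphic frame whose first vector $v$ spans this sub-bundle, and a nowhere vanishing holomorphic section $s$ of $\mathcal L$. Then \eqref{data} holds with entire functions $P,Q,R$, and in any frame
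\begin{equation}\label{invariants}
\varphi\xi=P\,(v\wedge\xi)\,v,\qquad v\wedge s=R,\qquad \varphi s\wedge s=PR^2 .
\end{equation}

Take an adapted frame at $p\in\C$ and put $k=k_p$. On small horizontal circles $r=y$, \eqref{higgs} and Lemma \ref{line} give $PR^2=s_2^2z^ke^{-u_k}(1+o(1))$. The function $s_2$ has no zero on the horizontal disc bounded by such a circle. By the argument principle, $PR^2$ vanishes to order $k$ at $p$. In particular it has $K$ zeros in all.

Changing the frame, subject to the condition on $v$, replaces $(P,Q/R)$ by $(\lambda^2P,\lambda^2Q/R+\mu)$, where $\lambda$ and $\mu$ are arbitrary entire functions with $\lambda$ nowhere zero. Exactly one $\lambda^2$ makes $P$ a monic polynomial. Exactly one $\mu$ then makes $Q/R$ a rational function vanishing at infinity. Exactly one rescaling of $s$ makes $R$ a monic polynomial, and then $Q$ is a polynomial prime to $R$ and of smaller degree.

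It remains to show that $\deg P=N$. Use the adapted frame at infinity, for large $y$. We have $|P||v|^2=|a_2|\to0$ as $y\to\infty$. So where $P(z)\ne0$, the function $q(v)$ increases to $0$, by \eqref{monotone}. By continuity $q(v)\le0$ for all $z$, and therefore $v_1$ has no zeros. On large horizontal circles $r=y$ we have $Pv_1^2=(a_2)_{12}=z^Ne^{-u_N}(1+o(1))$, and the argument principle gives $\deg P=N$.
\end{proof}

This defines the map in Theorem \ref{main} and proves the statement about the charges.

\section{The approximate solution}\label{approx}

Fix $(P,Q,R)\in\Hol(N,K)$, and let the $\D_i$ be $2\pa_{\bar z}$, $\varphi$ and $\pa_y$, with $\varphi$ as in \eqref{data}. Let $k_p$ be the order of vanishing of $PR^2$ at $p\in\C$, and let $k_\infty=N$. Note that $\beta$ is comparable to $y$ on bounded sets.

\begin{proposition}\label{G}
There is a smooth metric $G$ on $X$ with the following properties.
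\begin{enumerate}
\item Near each $p\in\C\cup\{\infty\}$ there is a $G$-unitary frame in which $b=a-a^{(k_p)}$ satisfies
\begin{equation}\label{b}
y|b|+y^2|\nabla b|\le C\beta .
\end{equation}
\item $|s|_G\to0$ as $y\to0$ wherever $PR\neq0$.
\item $|M(G)|\le Cy^{-2}\beta$ on $X$.
\end{enumerate}
\end{proposition}

\begin{proof}
Metrics correspond to pairs $(u,\Sigma)$ of a real and a complex function through
\begin{equation}\label{iwasawa}
|\xi|^2=e^{-u}|\xi_1-\Sigma\xi_2|^2+e^u|\xi_2|^2 .
\end{equation}
For any complex function $w$ with real part $u$, we may take $g=e^{-w\sigma/2}(I-\Sigma n)$ in \eqref{unitary}. This gives
\begin{equation}\label{triple}
a_i=\tfrac12(\pa_iw)\sigma+e^{-w}(\pa_i\Sigma)n\quad(i=1,3),\qquad a_2=Pe^{-w}n .
\end{equation}

\emph{Uncharged points.} Let $p\in\C$ and $k_p=0$. Call a pair \emph{standard} at $p$ if, near $p$,
\begin{equation}\label{standard}
u=\log(y|P|)+y^2\alpha,\qquad \Sigma=Q/R+y^2\gamma,
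\end{equation}
with $\alpha$ and $\gamma$ smooth up to $y=0$. For such a pair take $w=\log(yP)+y^2\alpha$. Then \eqref{triple} shows that $a-a^{(0)}$ is smooth up to $y=0$, so \eqref{b} holds. Also $|s|^2=\mathcal O(y)$ by \eqref{iwasawa}.

\emph{Charged points.} Let $p=0$ and $k=k_p>0$. Near $p$ choose a holomorphic function $c$ with $c^2PR^2=z^k$, and a holomorphic section $t$ with $t\wedge cs=1$. In the frame $(t,cs)$ the Higgs field has upper right entry $z^k$, by \eqref{invariants}. Take the metric $\diag(e^{-u_k},e^{u_k})$ in this frame, and $g=e^{-u_k\sigma/2}$. Then
\[
b_1=b_3=0,\qquad b_2=\begin{pmatrix}\varphi_{11}&0\\ e^{u_k}\varphi_{21}&-\varphi_{11}\end{pmatrix}
\]
with $\varphi_{11},\varphi_{21}$ holomorphic. Both $b$ and $\nabla b$ are bounded, so \eqref{b} holds. In the original frame this metric is, for $z\neq0$,
\[
|\xi|^2=\frac{r^ke^{-u_k}}{|P|}\,\Bigl|\xi_1-\frac QR\xi_2\Bigr|^2+e^{u_k}|t\wedge\xi|^2 .
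\]
By \eqref{uk}, $u_k-\log(yr^k)$ is $y^2$ times a function smooth up to $y=0$ where $z\ne0$. Comparing the coefficients of $|\xi_1|^2$ and $\bar\xi_1\xi_2$ with \eqref{iwasawa} shows that the pair is standard at the nearby uncharged points.

\emph{Infinity.} Let $\chi$ be a smooth function of $y/r$, equal to $1$ for $y\le r$ and to $0$ for $y\ge2r$. The functions $\ell=\log(P/z^N)$ and $Q/R$ are holomorphic for large $r$ and vanish at $z=\infty$. For large $\rho$ put
\[
w=u_N+\chi\ell,\qquad u=\operatorname{Re}w,\qquad \Sigma=\chi\,Q/R .
\]
This pair is standard along $y=0$, and \eqref{triple} gives $b=0$ for $y\le r$. For $y\ge r$, the functions $\chi\ell$, $\Sigma$ and $e^{-w}$ are $\mathcal O(\rho^{-1})$, and $(Pe^{-\chi\ell}-z^N)e^{-u_N}=\mathcal O(\rho^{-2})$. Each derivative improves these bounds by a factor $\rho^{-1}$. Hence $|b|+\rho|\nabla b|\le C\rho^{-2}$, which is \eqref{b} because $y$ is comparable to $\rho$ in this region.

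\emph{Patching.} We also have the pair $(\log(y|P|),Q/R)$ on $\{PR\ne0\}$ and the pair $(0,0)$ on $\{y>0\}$. Average all these pairs with a partition of unity on $\C\times[0,\infty)$, giving full weight near each charged point and near infinity to the pair constructed there. Condition \eqref{standard} is preserved by such averaging, so the resulting metric $G$ satisfies (1) and (2).

Insert $a=a^{(k_p)}+b$ into the sum in \eqref{ebe}. The model is a solution, so \eqref{modelfacts} and \eqref{b} give (3) near each point of $\C\cup\{\infty\}$. Since $\overline X$ is compact, (3) holds on $X$.
\end{proof}

\section{A priori estimates}\label{estimates}

\subsection{The comparison principle}

The metrics on one fibre form a complete metric space, namely hyperbolic $3$-space, under the distance
\[
d(H,H')=\max_{\xi\ne0}\Bigl|\log\frac{|\xi|_H^2}{|\xi|_{H'}^2}\Bigr| .
\]
The eigenvalues of $H^{-1}H'$ are $e^{\pm d}$. The next lemma holds for any Higgs field.

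\begin{lemma}\label{comparison}
Let $H,H'$ be smooth metrics on a domain $\Omega\subseteq X$, and let $d=d(H,H')$. Let $w\ge0$ be smooth, with $-\Delta w\ge|M(H)|+|M(H')|$. If $\limsup(d-w)\le0$ at every boundary point of $\Omega$ in $\overline X$, then $d\le w$.
\end{lemma}

\begin{proof}
Where $d>0$ the eigenvalues are distinct, so locally there is a smooth frame in which $H'=I$ and $H=\diag(e^d,e^{-d})$. Write $\D_i=\pa_i+a_i$ in this frame. Then $H^{-1}\D_i^*H=-\bar\pa_i-(\bar\pa_id)\sigma+H^{-1}a_i^*H$, and the upper left entry of \eqref{moment} gives
\[
M(H)_{11}-M(H')_{11}=-\Delta d+\sum_i\Bigl((e^{2d}-1)|(a_i)_{12}|^2+(1-e^{-2d})|(a_i)_{21}|^2\Bigr)\ge-\Delta d .
\]
The frame is orthogonal for both metrics, so the left side is at most $|M(H)|+|M(H')|$. Thus $d-w$ is subharmonic wherever it is positive, and the maximum principle applies.
\end{proof}

On a closed ball $B\subset X$, a quadratic polynomial $w$ gives
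\begin{equation}\label{ballcomparison}
\sup_Bd(H,H')\le\sup_{\pa B}d(H,H')+C_B\sup_B\bigl(|M(H)|+|M(H')|\bigr).
\end{equation}

\subsection{The gradient estimate}

\begin{lemma}\label{gradient}
Let $f$ be a smooth matrix-valued function on the closed unit ball $B\subset\R^3$, with
\[
|f|\le\delta,\qquad|\Delta f|\le A\bigl(|\nabla f|^2+|\nabla f|\bigr)+\Lambda .
\]
If $A\delta$ is below a universal constant, then $(1-|x|)|\nabla f(x)|\le C(\delta+\sqrt{\delta\Lambda})$, with $C$ depending only on $A$. If also $f=0$ on $\pa B$, the factor $1-|x|$ can be omitted.
\end{lemma}

\begin{proof}
We use the linear estimate
\[
|\nabla f(x)|\le C_0\Bigl(\frac{\delta}{\kappa}+\kappa\sup_{B\cap B_\kappa(x)}|\Delta f|\Bigr),\qquad 0<\kappa\le\tfrac12,
\]
valid if $B_\kappa(x)\subset B$ or if $f=0$ on $\pa B$. It follows by scaling from the local $W^{2,p}$ estimates for $\Delta$ \cite[Theorems 9.11 and 9.13]{GT}.

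Let $\omega=1-|x|$ in the first case of the lemma and $\omega=1$ in the second. Let $\omega|\nabla f|$ attain its maximum $m$ at $x$. We may assume $m>4C_0\delta>0$. Put $\theta=2C_0\delta/m$ and $\kappa=\theta\omega(x)$. Then $|\nabla f|\le2m/\omega(x)$ on $B\cap B_\kappa(x)$, so
\[
m\le\frac{C_0\delta}{\theta}+C_0\theta(4Am^2+2Am+\Lambda)=\frac m2+8C_0^2A\delta m+4C_0^2A\delta+\frac{2C_0^2\delta\Lambda}{m}.
\]
If $32C_0^2A\delta\le1$, the first two terms on the right can be absorbed, and the claim follows.
\end{proof}

\section{The continuity method}\label{existence}

\subsection{The Dirichlet problem on a ball}

We work in the holomorphic frame, on a closed ball $B\subset X$. For $t\in[0,1]$ let $M_t$ be \eqref{holmoment} with $t\varphi$ in place of $\varphi$, and let $G^t$ be the $t$-th power of the positive matrix $G$. The equation $M_t(H)=0$ is the semilinear system
\begin{equation}\label{system}
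\Delta H=4(\pa_{\bar z}H)H^{-1}\pa_zH+(\pa_yH)H^{-1}\pa_yH+t^2\bigl(H\varphi H^{-1}\varphi^*H-\varphi^*H\varphi\bigr),
\end{equation}
both sides of which are Hermitian.

\begin{lemma}\label{limit}
Let $H_j$ be smooth metrics on $B$ with $M_{t_j}(H_j)=0$. Suppose that $t_j\to t$ and that $H_j\to H$ uniformly. Then $H$ is a smooth solution of $M_t(H)=0$ in the interior of $B$. If $H_j=G^{t_j}$ on $\pa B$, then $H$ is smooth up to $\pa B$.
\end{lemma}

\begin{proof}
By \eqref{system}, $|\Delta H_j|\le A(|\nabla H_j|^2+1)$ with $A$ independent of $j$. For $j\ge l$ put $f=H_j-H_l$ in the first case, and $f=(H_j-G^{t_j})-(H_l-G^{t_l})$ in the second. Then $|\Delta f|\le2A|\nabla f|^2+\Lambda_l$, with $\Lambda_l$ independent of $j$. Fix $l$ so large that $f$ is small enough for Lemma \ref{gradient}. This bounds $\nabla H_j$, and hence $\Delta H_j$, on compact subsets of the interior in the first case and on $B$ in the second. The $W^{2,p}$ and Schauder estimates for \eqref{system} then bound all derivatives.
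\end{proof}

\begin{proposition}\label{dirichlet}
There is a smooth metric $H$ on $B$ with $M(H)=0$ and $H=G$ on $\pa B$.
\end{proposition}

\begin{proof}
Let $T$ be the set of $t\in[0,1]$ for which there is a smooth metric $H_t$ with $M_t(H_t)=0$ and $H_t=G^t$ on $\pa B$. The identity matrix shows that $0\in T$.

\emph{$T$ is closed.} Comparing $H_t$ with $I$ by \eqref{ballcomparison} shows that the $H_t$ and their inverses are uniformly bounded. Therefore
\[
M_t(H_{t'})=(t^2-t'^2)[\varphi,H_{t'}^{-1}\varphi^*H_{t'}]=\mathcal O(|t-t'|).
\]
A second use of \eqref{ballcomparison} gives $d(H_t,H_{t'})\le C|t-t'|$, and Lemma \ref{limit} applies.

\emph{$T$ is open.} Regard \eqref{system} as an equation for the Hermitian matrix $H-G^t\in C^{2,1/2}(B)$, with zero boundary values. For every positive $H$ we have $\tr M_t(H)=-\Delta\log\det H$, so positive solutions automatically have determinant one. They are smooth by Schauder theory. The linearization at $H_t$ is $\Delta$ plus lower order terms, and so has index zero. By the implicit function theorem it suffices to show that it is injective.

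Let $H_t\gamma$ lie in its kernel. By the trace identity $\tr\gamma$ is harmonic, hence zero. For real $\tau$ the metrics $H_te^{\tau\gamma}$ agree with $H_t$ on $\pa B$ and satisfy $M_t(H_te^{\tau\gamma})=\mathcal O(\tau^2)$. By \eqref{ballcomparison},
\[
|\tau|\,|\gamma|_{H_t}=d(H_t,H_te^{\tau\gamma})=\mathcal O(\tau^2),
\]
so $\gamma=0$. We conclude that $1\in T$.
\end{proof}

\subsection{Existence}

\begin{theorem}\label{onto}
Every $(P,Q,R)\in\Hol(N,K)$ is the holomorphic data of a solution in $\EBE(N,K)$. For each $\epsilon\in(0,1)$, this solution satisfies $y|a-a^{(k_p)}|=\mathcal O(\beta^\epsilon)$ in a unitary frame near each $p\in\C\cup\{\infty\}$.
\end{theorem}

\begin{proof}
The sets $B_j=\{\beta\ge1/j\}=\{r^2+(y-j/2)^2\le j^2/4-1\}$, $j\ge3$, are closed balls which exhaust $X$. Let $H_j$ be the solution on $B_j$ given by Proposition \ref{dirichlet}. Differentiation gives
\[
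-\Delta\beta^\epsilon=\Bigl(\frac{\epsilon(1-\epsilon)}{y^2}+\frac{2\epsilon}{1+\rho^2}+\frac{4\epsilon(1+\epsilon)}{(1+\rho^2)^2}\Bigr)\beta^\epsilon\ge\epsilon(1-\epsilon)\,y^{-2}\beta .
\]
By Proposition \ref{G}(3) and Lemma \ref{comparison}, $d(H_j,G)\le C_\epsilon\beta^\epsilon$ on $B_j$, with $C_\epsilon$ independent of $j$. For $l\ge j$ it follows that $d(H_l,H_j)\le C_\epsilon j^{-\epsilon}$ on $\pa B_j$, and so on $B_j$ by \eqref{ballcomparison}. Thus the $H_j$ converge locally uniformly. By Lemma \ref{limit} the limit is a smooth metric $H$ on $X$, and
\begin{equation}\label{C0}
M(H)=0,\qquad d(H,G)\le C_\epsilon\beta^\epsilon .
\end{equation}

We check the boundary condition at $p\in\C\cup\{\infty\}$. Let $h=I+f$ be the matrix of $H$ in the $G$-unitary frame of Proposition \ref{G}(1). By \eqref{moment},
\[
0=M(G)+\sum_i\bigl[\D_i,\,h^{-1}(-\bar\pa_if+[a_i^*,f])\bigr].
\]
Given a point close to $p$, rescale the ball of radius $y/2$ around it to unit size. On this ball $\beta$ is small and varies by a bounded factor. After rescaling, $a$ is bounded in $C^1$ by \eqref{modelfacts} and \eqref{b}, and $M(G)=\mathcal O(\beta)$. Together with \eqref{C0} this gives
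\[
|f|\le C\beta^\epsilon,\qquad|\Delta f|\le C\bigl(|\nabla f|^2+|\nabla f|+\beta^\epsilon\bigr).
\]
Lemma \ref{gradient} now yields, in the original scale,
\[
|f|+y|\nabla f|\le C\beta^\epsilon .
\]
In the $H$-unitary frame determined by $h^{1/2}$, the triple is $h^{1/2}a_ih^{-1/2}-(\pa_ih^{1/2})h^{-1/2}$. It differs from $a$, and hence from $a^{(k_p)}$, by $\mathcal O(\beta^\epsilon/y)$. So the solution lies in $\EBE(N,K)$.

Finally, $|s|_H\to0$ as $y\to0$ wherever $PR\ne0$, by \eqref{C0} and Proposition \ref{G}(2). So $s$ spans $\mathcal L$ there, and everywhere by continuity. The data of the solution are therefore $(P,Q,R)$.
\end{proof}

\section{Uniqueness}\label{uniqueness}

The following result completes the proof of Theorem \ref{main}.

\begin{theorem}
Two solutions in $\EBE(N,K)$ with the same holomorphic data are gauge equivalent.
\end{theorem}

\begin{proof}
By Proposition \ref{extract} the two solutions have the same charges. Let $H$ and $H'$ be their metrics in holomorphic frames in which \eqref{data} holds. Let $(u,\Sigma)$ and $(u',\Sigma')$ be the corresponding pairs \eqref{iwasawa}. By \eqref{unitary} it is enough to show that $d=d(H,H')$ vanishes.

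We claim that
\begin{equation}\label{dzero}
d\to0\quad\text{as }(z,y)\to p\text{ in }\Gamma_p,\qquad\text{for every }p\in\C\cup\{\infty\}.
\end{equation}
Let $k=k_p$, let $v$ be the first vector of the holomorphic frame, and use an adapted frame for the first solution. Since $a_2v=0$, \eqref{higgs} gives $v_2/v_1\to0$, while $s_1/s_2\to0$ by Lemma \ref{line}. Thus $v$ and $s$ become orthogonal in the limit. By \eqref{higgs}, \eqref{invariants} and \eqref{iwasawa},
\[
|P|e^{-u}=|a_2|=r^ke^{-u_k}(1+o(1)),\qquad e^{-u}\Bigl|\frac QR-\Sigma\Bigr|=\frac{|\langle v,s\rangle_H|}{|v\wedge s|}\to0 .
\]
The same holds for $(u',\Sigma')$. The claim follows, because
\[
2\cosh d=\tr(H^{-1}H')=2\cosh(u-u')+e^{-u-u'}|\Sigma-\Sigma'|^2 .
\]

Outside the regions $\Gamma_p$ a crude bound suffices. The gauge invariant function $y|a_3+a_3^*|=2y|\phi_1|$ is bounded near each point of $\overline X$, and hence on $X$. So $|\pa_y\log|\xi|_H^2|\le C/y$ for every parallel $\xi\neq0$, and likewise for $H'$. By \eqref{dzero} at infinity, $d$ is bounded on the plane $y=1$. Integrating vertically from this plane gives
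\begin{equation}\label{log}
d\le C(1+|\log y|)\quad\text{on }X .
\end{equation}

Let $\rho_p$ be the Euclidean distance to $(p,0)$, and consider the positive harmonic function
\[
w=y+\sum_{p\in\C,\ k_p>0}\frac1{\rho_p}.
\]
Fix $\eta>0$. If we approach a charged point $p$ outside $\Gamma_p$, then $y\to0$ and $w\ge1/(2y)$. If we approach infinity outside $\Gamma_\infty$, then $w\ge y\to\infty$. In both cases $d-\eta w\to-\infty$ by \eqref{log}. Together with \eqref{dzero}, this shows that $\limsup(d-\eta w)\le0$ at every point of $\C\cup\{\infty\}$. Lemma \ref{comparison} gives $d\le\eta w$, and letting $\eta\to0$ gives $d=0$.
\end{proof}

\end{document}
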